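\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\PP}{\mathbb{P}}

\title{\uppercase{A short proof of the classification of genus two pencils on rational surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitagawa proved that a relatively minimal genus two fibration on a rational surface of
non-maximal Picard number comes from one of four types of plane pencils, of least possible degree.
We give a short proof from textbook surface theory.
In each case a single adjoint divisor is shown to be nef, and it yields the plane model,
its minimality and the uniqueness of its multiplicities together.
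\end{abstract}

\section{Introduction}

The fibres of a relatively minimal rational elliptic surface with a section are anticanonical.
For this reason they become cubics under every birational morphism to the plane.
We show that fibrations of genus two can be treated in the same spirit, by first expressing
the fibre in terms of the canonical divisor and only then choosing a morphism to the plane.

We work over $\mathbb{C}$.
Let $X$ be a smooth projective rational surface with Picard number $\rho(X)$.
Let $f:X\to\PP^1$ be a fibration with no $(-1)$-curve in its fibres, whose general fibre $F$ has genus two.
Following \cite{Kit}, we call $f$ a {\it fibred rational surface of genus two},
and a $(-1)$-curve $E$ with $F.E=1$ a $(-1)$-{\it section}.
Singular points of plane curves include the infinitely near ones, and, as in \cite[\S3.1]{Kit},
the type of the singularities is the list of their multiplicities.
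Our subject is the main theorem of \cite{Kit}.

\begin{theorem}[Kitagawa; cf.\ {\upshape Theorem~\ref{MT}}]\label{IntMT}
A fibred rational surface $f:X\to\PP^1$ of genus two with $\rho(X)\neq14$ belongs to one of
the four cases below. For a suitable birational morphism $\upsilon_0:X\to\PP^2$,
the curve $\upsilon_0(F)$ has the indicated degree and singular points.
\begin{center}\upshape
\begin{tabular}{ccccl}
 & $\rho(X)$ & $(-1)$-section & degree & singular points\\ \hline
(A)  & $13$ & yes & $6$  & eight double\\
(B1) & $12$ & no  & $7$  & one triple, ten double\\
(B2) & $12$ & yes & $9$  & eight triple, two double\\
(C)  & $11$ & no  & $13$ & one quintuple, nine quadruple
\end{tabular}
\end{center}
No birational morphism $X\to\PP^2$ gives a smaller degree, and all those
which give the same degree give the same type of singularities.
\end{theorem}

The classification of plane pencils of genus two up to Cremona transformations goes back to
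de Franchis \cite{DF}. Calabri and Ciliberto \cite{CC} point out that his argument is affected by a gap,
and prove his theorem as an application of their general birational classification of curves on rational surfaces.
The proof in \cite{Kit} passes to Iitaka's \#-minimal models and reduces them to five numerical types
by a series of estimates. It then removes one type by means of Horikawa's description of
genus two fibrations as double covers, and proves minimality by a further argument.
The proof below needs no classification of pairs, no enumeration of multiplicities and no double covers.

It runs as follows.
Riemann--Roch leaves only $K_X^2=-3,-2,-1$.
In the four cases we consider, respectively,
\[
F+K_X,\qquad F+2K_X,\qquad F+2K_X-E,\qquad F+4K_X,
\]
where $E$ is a $(-1)$-section.
Each has the numerical invariants of a pencil of lines or of a pencil of cubics through eight points,
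and the task is to show that it is nef.
For the first two this comes directly from the hypotheses.
The last two are both settled by Proposition~\ref{key}, which rests on the Hodge index theorem and on the fact that
a differential on a curve cannot have a simple pole as its only pole.
Intersecting with the pull-back of a line then gives the degrees and the multiplicities.

Most of the tools are old.
Successive adjunction is due to Castelnuovo and Enriques, and Lemmas~\ref{nef}--\ref{cubics} are
standard facts which we prove for completeness.
For the argument of Lemma~\ref{nef} see \cite[Proposition~4.1]{CC};
Alc\'antara, Castorena and Zamora \cite{ACZ} apply it to slopes of fibred rational surfaces.
Bounding the degree of a curve through an adjoint is the idea of the proof of Jung's theorem in \cite[\S2]{CC}.
We have not examined the details of the genus two application in \cite{CC}, and claim no priority over it
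for any single step.
Relations such as those of Lemma~\ref{decomp} appear in
\cite[proofs of Lemmas~3.4 and 3.5, Theorems~3.16 and 3.17]{Kit} as consequences of the classification.
The simplification consists in proving them first.

\section{Preliminaries}

In this section $Y$ is a smooth projective rational surface and $K=K_Y$.
Thus $\rho(Y)=10-K^2$ and $|K|=|2K|=\emptyset$.
We write $\sim$ for linear equivalence, and call a fibration $Y\to\PP^1$ with general fibre $\PP^1$ a {\it ruling}.
Besides the genus formula and the basic properties of blow-ups, we use the following textbook facts
(see \cite{BHPV} and \cite{Bea}).
\begin{itemize}
\item {\it Riemann--Roch.} If $|K-D|=\emptyset$, then $h^0(D)\geq1+(D^2-K.D)/2$.
\item {\it Hodge index theorem.} If $H^2>0$ and $D\neq0$ is effective with $H.D=0$, then $D^2<0$.
\item {\it Zariski's lemma.} An effective divisor of self-intersection zero which is supported in fibres of a fibration
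is numerically a non-negative rational multiple of a fibre.
\item {\it Rulings.} If $Y\neq\PP^2$, then $Y$ has a ruling. Contracting $(-1)$-curves in the fibres of a ruling
leads to a Hirzebruch surface $\Sigma_d$, $d\geq0$, which has a section of self-intersection $-d$.
An elementary transformation changes $d$ by $\pm1$.
\end{itemize}

By a {\it plane model} of $Y$ we mean a birational morphism $Y\to\PP^2$.
It is a composite of $9-K^2$ blow-ups.
The pull-back $\ell$ of a line and the total transforms $e_i$ of the exceptional curves form an orthogonal basis of
$\mathrm{Pic}(Y)$, with
\[
\ell^2=1,\qquad e_i^2=-1,\qquad -K\sim3\ell-\sum e_i .
\]
Here $\ell$ is nef and the $e_i$ are effective. We renumber the $e_i$ freely.

\begin{lemma}\label{nef}
Let $G$ be an irreducible curve on $Y$ with $G^2\geq0$ and $K.G>0$, and put $P=G+mK$ for an integer $m\geq1$.
If $P^2\geq K.P$, and if $G.E\geq m$ for every $(-1)$-curve $E$, then $P$ is nef.
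\end{lemma}

\begin{proof}
The divisor $K-P$ is $-G$ when $m=1$, and meets the nef divisor $G$ negatively when $m\geq2$.
So $|K-P|=\emptyset$, and $|P|\neq\emptyset$ by Riemann--Roch.
Suppose that $P.C<0$ for an irreducible curve $C$.
Then $C^2<0$ since $|P|\neq\emptyset$, and $K.C<0$ since $G$ is nef.
Hence $C$ is a $(-1)$-curve and $P.C=G.C-m\geq0$, a contradiction.
\end{proof}

The next two lemmas recognize pencils of lines and pencils of cubics.

\begin{lemma}\label{lines}
Let $R$ be a nef divisor on $Y$ with $R^2=0$ and $K.R=-2$.
\begin{itemize}
\item[$(1)$] Every plane model has $R.\ell\geq1$, and equality implies $R\sim\ell-e_1$.
\item[$(2)$] If $\rho(Y)\geq3$ and $R-mK$ is nef for some $m\geq2$, then some plane model has $R.\ell=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The integers $R.e_i$ are non-negative, and their sum is $3R.\ell-2$. Both assertions follow.

(2) Since $R.(K-R)<0$, Riemann--Roch gives $h^0(R)\geq2$.
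Let $M$ and $Z$ be the moving and the fixed part of $|R|$.
In $0=R^2=M^2+M.Z+R.Z$ all three terms are non-negative, so $M^2=M.Z=Z^2=0$.
Thus $|M|$ has no base point and is composed with a fibration, with general fibre $\Gamma$, say, and $Z$ lies in fibres.
By Zariski's lemma, $R$ is numerically $c\Gamma$ with $c\geq1$.
Now $-2=c(2g(\Gamma)-2)$ forces $g(\Gamma)=0$ and $c=1$. So $|R|$ defines a ruling.

A section $S$ of this ruling has $0\leq(R-mK).S=1-mK.S$. Hence $K.S\leq0$, that is, $S^2\geq-2$.
Contract $(-1)$-curves in fibres to reach some $\Sigma_d$.
As $\rho(Y)\geq3$, at least one contraction is needed.
The last one is the blow-up of a point of $\Sigma_d$, so $Y$ also maps onto the elementary transform $\Sigma_{d'}$
at that point. The bound on sections gives $d,d'\leq2$.
Since $|d-d'|=1$, one of the two surfaces is $\Sigma_1$.
Contracting its $(-1)$-curve sends the fibres to lines in $\PP^2$.
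\end{proof}

\begin{lemma}\label{cubics}
Let $A$ be a nef divisor on $Y$ with $A^2=1$ and $K.A=-1$.
\begin{itemize}
\item[$(1)$] Every plane model has $A.\ell\geq3$, and equality implies $A\sim3\ell-\sum_{i=1}^8e_i$.
\item[$(2)$] Either $A\sim-K$, or $A.C=0$ for some $(-1)$-curve $C$.
\item[$(3)$] Some plane model has $A.\ell=3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|-A|=\emptyset$ and $A.(A+K)=0$, Riemann--Roch gives a divisor $N\in|A+K|$.

(1) We have $A.\ell=3+N.\ell\geq3$.
In case of equality the integers $a_i=A.e_i$ satisfy $\sum a_i=\sum a_i^2=8$, so eight of them are $1$ and the rest are $0$.

(2) Suppose that $N\neq0$. As $A.N=0$, the Hodge index theorem gives $N^2<0$.
So some component $C$ of $N$ has $N.C<0$, and then $C^2<0$.
Since $A$ is nef, $A.C=0$. Hence $K.C=N.C<0$, and $C$ is a $(-1)$-curve.

(3) If we contract a curve $C$ as in (2), then $A$ is the pull-back of a divisor satisfying the same hypotheses.
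By induction on $\rho(Y)$ we may therefore assume that $A\sim-K$. Then $\rho(Y)=9$.
For a fibre $R$ of any ruling, $R-2K$ is nef, so Lemma~\ref{lines} provides a plane model.
It has $A.\ell=-K.\ell=3$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{key}
Assume that $K^2=-1$. Let $G$ be an irreducible curve on $Y$ with $G^2\geq0$ and $K.G>0$, and let $E$ be a $(-1)$-curve.
\begin{itemize}
\item[$(1)$] We have $G.E\geq K.G+1$.
\item[$(2)$] If $G$ is a general fibre of a fibration $Y\to\PP^1$, then $G.E\geq K.G+2$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $(E-K)^2=K.(E-K)=0$ and $|2K-E|=\emptyset$.
By Riemann--Roch there is a divisor $D\in|E-K|$, and $D\neq0$ because $|K|=\emptyset$.
The number $G.D=G.E-K.G$ is non-negative. We must exclude the value $0$, and in (2) also the value $1$.

(1) If $G.D=0$, then $(G+K).D=0$. Since $(G+K)^2=G^2+2K.G-1>0$ and $D^2=0$, this contradicts the Hodge index theorem.

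(2) If $G.D=1$, then $D$ is the sum of a section $S$ and of curves in fibres.
Here $S\neq E$, because $G.E=K.G+1\geq2$.
So a general fibre $G$ meets $D$ in a single point $p$, and $p\notin E$.
Restricting $E\sim K+D$ to $G$ gives
\[
E|_G\in|K_G+p|.
\]
But $h^0(K_G+p)=g(G)=h^0(K_G)$, so every member of $|K_G+p|$ contains $p$. This contradicts $p\notin E$.
\end{proof}

\section{Canonical plane models of genus two fibrations}

Let $f:X\to\PP^1$ be a fibred rational surface of genus two, and write $K=K_X$ from here on.
Since $F^2=0$ and $K.F=2$, we have
\begin{align}\label{num}
(F+mK)^2=4m+m^2K^2,\qquad K.(F+mK)=2+mK^2.
\end{align}
In particular, $(K+F)^2=14-\rho(X)$.
For a plane model $\upsilon$ of $X$, the curve $\upsilon(F)$ has degree $F.\ell$ and multiplicities $F.e_i$ at the centres
of the blow-ups. It has no singular point other than these centres, as $F$ is smooth.
So Theorem~\ref{IntMT} follows from the next statement, which is \cite[Theorem~3.1]{Kit}.

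\begin{theorem}\label{MT}
If $\rho(X)\neq14$, then $X$ has a plane model, and exactly one of the following holds$:$
\begin{itemize}
\item[$(\mathrm{A})$] $(K+F)^2=1$ and $f$ has a $(-1)$-section.
\item[$(\mathrm{B}1)$] $(K+F)^2=2$ and $f$ has no $(-1)$-section.
\item[$(\mathrm{B}2)$] $(K+F)^2=2$ and $f$ has a $(-1)$-section.
\item[$(\mathrm{C})$] $(K+F)^2=3$ and $f$ has no $(-1)$-section.
\end{itemize}
In every plane model for which $F.\ell$ is least, the class of $F$ is, respectively,
\begin{align*}
&(\mathrm{A})&&6\ell-2(e_1+\cdots+e_8)-(e_9+\cdots+e_{12}),\\
&(\mathrm{B}1)&&7\ell-3e_1-2(e_2+\cdots+e_{11}),\\
&(\mathrm{B}2)&&9\ell-3(e_1+\cdots+e_8)-2e_9-2e_{10}-e_{11},\\
&(\mathrm{C})&&13\ell-5e_1-4(e_2+\cdots+e_{10}).
\end{align*}
\end{theorem}

\subsection{Proof of Theorem~\ref{MT}}

We first describe $F$ without reference to a plane model.

\begin{lemma}\label{decomp}
If $\rho(X)\neq14$, then one of the four cases of {\upshape Theorem~\ref{MT}} holds, and accordingly
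\begin{align*}
&(\mathrm{A})&&F\sim-K+A,   &&(\mathrm{B}1)&&F\sim-2K+R,\\
&(\mathrm{B}2)&&F\sim-2K+A+E, &&(\mathrm{C})&&F\sim-4K+R.
\end{align*}
Here $R$ and $A$ are nef divisors on $X$ as in {\upshape Lemmas~\ref{lines}} and {\upshape\ref{cubics}},
and $E$ is a $(-1)$-section with $A.E=0$.
\end{lemma}

\begin{proof}
No $(-1)$-curve lies in a fibre, so $F+K$ is nef by (\ref{num}) and Lemma~\ref{nef}. Hence $\rho(X)\leq14$,
and our assumption gives $K^2\geq-3$.
Since $-K.F<0$, Riemann--Roch gives $0=h^0(-K)\geq K^2+1$. Thus $K^2$ is $-3$, $-2$ or $-1$.

Let $K^2=-3$. The nef divisor $A=F+K$ has $A^2=1$ and $K.A=-1$.
It is not equivalent to $-K$, so Lemma~\ref{cubics}\,(2) gives a $(-1)$-curve $C$ with $A.C=0$, that is, $F.C=1$.
This is (A).

Let $K^2=-2$, and suppose that $f$ has no $(-1)$-section.
Then $F.C\geq2$ for every $(-1)$-curve $C$.
The divisor $R=F+2K$ has $R^2=0$ and $K.R=-2$, and it is nef by Lemma~\ref{nef}. This is (B1).

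Let $K^2=-2$, and suppose that $f$ has a $(-1)$-section $E$.
Let $\mu:X\to Y$ contract $E$, and put $G=\mu(F)$.
Then $\mu^*G=F+E$, $G^2=K_Y.G=1$ and $K_Y^2=-1$.
By Proposition~\ref{key}\,(1), $G.C\geq2$ for every $(-1)$-curve $C$ on $Y$.
The divisor $A_Y=G+2K_Y$ has $A_Y^2=1$ and $K_Y.A_Y=-1$, and it is nef by Lemma~\ref{nef}.
With $A=\mu^*A_Y\sim F+2K-E$ we obtain (B2).

Let $K^2=-1$. By Proposition~\ref{key}\,(2), $F.C\geq4$ for every $(-1)$-curve $C$.
In particular there is no $(-1)$-section.
The divisor $R=F+4K$ has $R^2=0$ and $K.R=-2$, and it is nef by Lemma~\ref{nef}. This is (C).
\end{proof}

Now take any plane model of $X$, and intersect the relations of Lemma~\ref{decomp} with $\ell$.
We have $-K.\ell=3$, and by Lemmas~\ref{lines}\,(1) and \ref{cubics}\,(1) and the nefness of $\ell$,
\begin{align}\label{ineq}
R.\ell\geq1,\qquad A.\ell\geq3,\qquad E.\ell\geq0.
\end{align}
Hence $F.\ell\geq6,7,9,13$ in the cases (A), (B1), (B2), (C), respectively.
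Equality holds exactly when the inequalities in (\ref{ineq}) relevant to the case are equalities.

These bounds are attained.
For (B1) and (C), apply Lemma~\ref{lines}\,(2) with $m=2$ and $m=4$, noting that $R-mK\sim F$ is nef.
For (A), apply Lemma~\ref{cubics}\,(3).
For (B2), apply Lemma~\ref{cubics}\,(3) to $A_Y$ and compose the resulting plane model with $\mu$;
then $A.\ell=3$ and $E.\ell=0$.

Finally, consider any plane model attaining the bound.
By Lemmas~\ref{lines}\,(1) and \ref{cubics}\,(1), we have $R\sim\ell-e_1$ in (B1) and (C),
and $A\sim3\ell-e_1-\cdots-e_8$ in (A) and (B2).
In (B2), the equations $E.\ell=0$ and $E^2=K.E=-1$ show that $E\sim e_j$ for some $j$.
Since $A.E=0$ we have $j>8$, and we may take $j=11$.
Substituting these classes and $-K\sim3\ell-\sum e_i$ into Lemma~\ref{decomp} gives the four stated classes.
Theorems~\ref{MT} and \ref{IntMT} are proved. \hspace*{\fill}$\square$

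\begin{remark}
The fifth numerical type in \cite[Lemma~3.2]{Kit} corresponds to the class
$15\ell-5(e_1+\cdots+e_8)-4e_9-3e_{10}$, where $e_{10}$ is a $(-1)$-curve with $F.e_{10}=3$.
It is to exclude this type that double covers enter the proof in \cite{Kit}.
Proposition~\ref{key}\,(2) shows why it cannot occur.
A cubic through the first nine points would cut out one further point $p$ on $F$,
and $F$ would carry a differential whose only pole is a simple pole at $p$.
\end{remark}

\end{document}
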